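# The essential gate of the hard-core model on rectangular grid graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hard-core model with Metropolis dynamics on a finite rectangular grid at low temperature. We determine the essential saddles of the transition between the two chessboard configurations, for all side lengths and for periodic, cylindrical and open boundary conditions. On the torus they arise either from a strip bounded by two lattice paths or from a system of droplets spanning a critical rhombus. The list previously proposed for the $L\times L$ torus turns out to be incomplete for every even $L\ge6$. We also compute the prefactor of the mean tunneling time on rectangular tori, with an error term of optimal order. On the $L\times L$ torus it is asymptotic to $\pi L^4\,4^{-L}$.

## 1 Introduction

In the hard-core lattice gas, particles occupy the sites of a graph and no two of them may be adjacent. On a bipartite grid the two chessboard configurations $\mathbf e$ and $\mathbf o$ are deep minima of the energy. When the inverse temperature $\beta$ is large, the Metropolis dynamics rarely passes from one to the other. The bottleneck of this transition is described by the *essential saddles* of Manzo, Nardi, Olivieri and Scoppola [12], which together form the *essential gate*.

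Nardi, Zocca and Borst [13] studied the energy barrier and the exponential order of the tunneling time on rectangular grids, without identifying the saddles. Baldassarri, Jacquier and Zocca [2] took up that question for the $L\times L$ torus. Their main theorem states that the essential gate is the union of six families, each built around a single cluster. They left other boundary conditions open.

This paper has three main results.

- Theorem 2.1 characterizes the essential saddles on every rectangular grid, under all three boundary conditions, by a test that involves only the configuration itself.
- Theorem 2.2 turns this test into a geometric description on every $K\times L$ torus. It corrects [2, Theorem 2.1]: Corollary 2.3 gives essential saddles outside the six families.
- Theorem 2.4 uses this description to compute the prefactor of the mean tunneling time.

The main tool is a deterministic peeling procedure, which decides whether a saddle can be continued to both chessboard configurations. The peeling rule is known as skew zero forcing (see [5]), and on the square lattice it is Froböse's bootstrap percolation [8]. We analyze it by merging rectangles, as is standard since [1]. Lemma 3.1 is close to known facts on token sliding in bipartite graphs [3, Section 3.2]. Bridges and the sweeping argument of Lemma 3.2 come from [13], and the role of rhombi was recognized in [2, 10].

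For unequal fugacities on the two sublattices, the critical droplet and the prefactor were found in [10]. For the zero-field Ising and Potts models, gates were described in [4] and prefactors were computed by Kim and Seo [11]. Like Kim and Seo, we reduce the prefactor to a random walk on a plateau of the energy landscape. Here the interfaces on the plateau are rough, and their entropy makes the prefactor exponentially small in $L$.

Section 2 defines the model and states the results. Section 3 collects auxiliary lemmas, whose proofs are postponed to Section 6. The essential saddles are identified in Section 4 and the prefactor is computed in Section 5. Section 7 discusses what remains open.

## 2 Model description and main results

Let $\Lambda$ be the grid graph on $V=\{0,\dots,K-1\}\times\{0,\dots,L-1\}$, with $L$ rows of $K$ sites each. Each direction is either *open*, of length at least $2$, or *periodic*, of even length at least $4$. The parity of $x+y$ splits the sites $(x,y)$ into the even sites $V_e$ and the odd sites $V_o$.

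A *configuration* is an independent set $\sigma\subseteq V$. We write $\sigma_e=\sigma\cap V_e$ and $\sigma_o=\sigma\cap V_o$, and we write $\sigma+x$ and $\sigma-x$ for the addition and removal of a particle. The chessboard configurations are $\mathbf e=V_e$ and $\mathbf o=V_o$. The energy is $H(\sigma)=-|\sigma|$. For configurations that differ at exactly one site, the transition probability is
$$P_\beta(\sigma,\sigma')=\frac1{KL}\,e^{-\beta[H(\sigma')-H(\sigma)]^+},$$
and with the remaining probability the chain stays put. It is reversible with respect to $\mu_\beta(\sigma)\propto e^{-\beta H(\sigma)}$.

A *path* is a sequence of configurations in which consecutive terms differ at one site. Let $\Phi(\mathbf e,\mathbf o)$ be the minimum, over paths from $\mathbf e$ to $\mathbf o$, of the largest energy along the path. A path attaining this minimum is *optimal*. A path is *non-backtracking* if each step removes an even particle or adds an odd one.

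For an optimal path $\omega$, let $S(\omega)$ be the set of its configurations of energy $\Phi(\mathbf e,\mathbf o)$. As in [2, 12], $\sigma$ is an *essential saddle* if there is an optimal path $\omega$ with $\sigma\in S(\omega)$ such that no optimal path $\omega'$ satisfies $S(\omega')\subseteq S(\omega)\setminus\{\sigma\}$. The essential gate $\mathcal G(\mathbf e,\mathbf o)$ is the set of essential saddles.

### 2.1 Essential saddle characterization

A site is *free* in $\sigma$ if it and all its neighbors are empty. Let $F(\sigma)$ be the set of free sites, and call $\sigma$ *jammed* if $F(\sigma)=\emptyset$.

A particle is *exposed* if it is the only occupied neighbor of some site. A configuration is *peelable* if it can be emptied by repeatedly deleting an exposed particle. The order of the deletions does not matter (see Section 3.1).

Set $s_1=2$ if the rows are periodic and $s_1=1$ if they are open. Define $s_2$ in the same way for the columns, and put
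$$p=\max\Big\{\Big\lceil\frac{(K-s_1)L}{2}\Big\rceil,\ \Big\lceil\frac{(L-s_2)K}{2}\Big\rceil\Big\}.$$

**Theorem 2.1 (Essential saddles).** *On every grid $\Lambda$ we have $\Phi(\mathbf e,\mathbf o)=-(p-1)$. A configuration $\sigma$ is an essential saddle if and only if*

*(a) $|\sigma|=p-1$;*

*(b) $\sigma$ has free sites of both parities, and every even free site is adjacent to every odd free site;*

*(c) $\sigma$ is peelable.*

*Moreover, every essential saddle lies on a non-backtracking optimal path.*

The value of $\Phi$ agrees with [13, Theorem 2.2], except on open grids whose shorter side is odd and whose longer side is even. There the formula in the arXiv version of [13] is larger by one. Our proof does not use that formula.

### 2.2 Geometry of the saddles on the torus

Whenever $\Lambda$ is a torus we assume $4\le L\le K$ and put $M=K/2-1$. Then $p=ML$, and the saddles have energy $H(\mathbf e)+L+1$. Let $\mathcal P$ be the set of peelable configurations with $p$ particles.

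**Strips.** An *interface* is a map $a:\mathbb Z/L\mathbb Z\to\mathbb Z$ with $a_y+y$ even and $|a_{y+1}-a_y|=1$ for all $y$. For a pair of interfaces $(a,b)$ put $w_y=(b_y-a_y)/2$. The pair is *admissible* if $0\le w_y\le M$ for all $y$. It then defines a *vertical strip*, whose particles in row $y$ are at
$$a_y+1,\ a_y+3,\ \dots,\ b_y-1\qquad\text{and}\qquad b_y+2,\ b_y+4,\ \dots,\ a_y+K-2\pmod K.\tag{2.1}$$
These are $w_y$ odd and $M-w_y$ even particles. Since interfaces have unit steps, no two particles are adjacent. The strip determines $(a,b)$ up to a common shift by a multiple of $K$.

If $K=L$, *horizontal strips* are defined by exchanging the coordinates. Let $\mathcal P_{\rm st}$ be the set of all strips.

**Droplet systems.** Write the even sites of $\mathbb Z^2$ as $[i,j]=(i+j,\,i-j)$. They form a square lattice whose unit cells are the odd sites, and the four corners of a cell are its four neighbors. An $m\times n$ *rhombus* is a set
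$$R=\{[i,j]: i_0\le i<i_0+m,\ j_0\le j<j_0+n\}.$$
Its *size* is $h(R)=m+n-1$. It is *critical* if $\{m,n\}=\{L/2,\,L/2+1\}$.

A set of even sites is *closed* if no odd site has exactly three neighbors in it. The *closure* of $B$ is the smallest closed set containing $B$, and $B$ *spans* $R$ if its closure is $R$.

Let $\mathcal P_e$ be the set of configurations with $p$ particles whose vacant even sites are the projection of a set spanning a critical rhombus. Let $\mathcal P_o$ be the image of $\mathcal P_e$ under translation by $(1,0)$. This translation exchanges the parities and maps strips to strips.

**Theorem 2.2 (Geometry of the gate).** *On the torus,*
$$\mathcal P=\mathcal P_e\cup\mathcal P_{\rm st}\cup\mathcal P_o,$$
*and every member of $\mathcal P$ with exactly $p/2$ odd particles is a strip.*

*The essential saddles are the configurations that satisfy (b) and are obtained by removing one particle from a member of $\mathcal P$. If $L\ge6$, they are exactly the configurations obtained by removing an exposed particle from a jammed member of $\mathcal P$.*

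Let $\mathcal C^*(\mathbf e,\mathbf o)$ be the union of the six families of [2], as given in Definitions 4.2–4.6 of the arXiv version.

**Corollary 2.3.** *On the $L\times L$ torus the following hold.*

*(i) For every even $L\ge6$, $\mathcal G(\mathbf e,\mathbf o)\not\subseteq\mathcal C^*(\mathbf e,\mathbf o)$.*

*(ii) There is $\varepsilon>0$ such that $|\mathcal G(\mathbf e,\mathbf o)|\ge(4+\varepsilon)^L$ for all large even $L$. At most $L^44^L$ essential saddles are obtained from strips.*

### 2.3 The mean tunneling time

Although the strips give an exponentially small part of the gate, they determine the tunneling time to leading order. Let $\tau_{\mathbf o}$ be the hitting time of $\mathbf o$. Put $\nu=2$ if $K=L$ and $\nu=1$ otherwise.

**Theorem 2.4 (Prefactor).** *On the torus, the limit $\kappa_{K,L}=\lim_{\beta\to\infty}e^{-\beta(L+1)}\,\mathbb E_{\mathbf e}[\tau_{\mathbf o}]$ exists, and*
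$$\kappa_{K,L}=\frac{4KL(L-1)}{\nu}\binom{L}{L/2}^{-2}(1+\delta_{K,L}),\qquad -\frac{C\sqrt L}{K}\le\delta_{K,L}\le\frac{12-c\sqrt L}{K},$$
*where $c,C>0$ are absolute constants. In particular, $\kappa_{L,L}=\pi L^4\,4^{-L}\big(1+O(L^{-1/2})\big)$.*

The error tends to zero as $K\to\infty$, uniformly in $L\le K$. For large $L$ it has exact order $\sqrt L/K$.

## 3 Definitions and auxiliary results

Statements about even objects have odd counterparts, which we use without comment. The absolute constants $c,C$ may change from line to line.

### 3.1 Slides, cuts and bridges

Here $\Lambda$ is any grid. A *witness* of a set $T\subseteq V$ is a site with exactly one neighbor in $T$.

A configuration is peelable if and only if each of its nonempty subsets has a witness. Indeed, in that case the deletions never get stuck. Conversely, no particle of a subset without a witness can be the first of that subset to be deleted. It follows that subsets of peelable configurations are peelable, and that $\sigma$ is peelable if and only if both $\sigma_e$ and $\sigma_o$ are.

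If $u,v$ are adjacent free sites of $\sigma$, the passage from $\sigma+u$ to $\sigma+v$ is a *slide through $\sigma$*. It is *forward* if $u$ is even and *backward* otherwise.

**Lemma 3.1 (Slides).** *(i) Let $x\in F(\sigma)$ have a free neighbor. Then $(\sigma+x)_e$ is peelable if and only if $\sigma_e$ is, and likewise for the odd parts. In particular, slides preserve the peelability of each part.*

*(ii) If $\eta_e$ is peelable, a sequence of forward slides takes $\eta$ to a subset of $V_o$.*

An *even row cut* is a pair of adjacent rows with no odd particle. If the columns are open, a boundary row with no odd particle also counts as one. Column cuts and odd cuts are defined analogously.

**Lemma 3.2 (Cuts).** *If $\sigma$ has an even row or column cut, then $\sigma_o$ is peelable.*

Partition $V$ into *horizontal blocks*, each with a quota, as follows.

- If the rows are periodic, each row is a block with quota $K/2-1$.
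- If the rows are open, the pairs of rows $\{0,1\},\{2,3\},\dots$ are blocks with quota $K-1$. When $L$ is odd, the last row is a block with quota $\lfloor K/2\rfloor$.

A block containing more particles than its quota is a *horizontal bridge*. A configuration agrees on such a block with $\mathbf e$ or with $\mathbf o$, and the bridge is called even or odd accordingly. Vertical bridges are defined symmetrically.

**Lemma 3.3 (Dense configurations).** *(i) We have $p<\min\{|V_e|,|V_o|\}$, and some peelable configuration has $p$ particles.*

*(ii) If $|\sigma|>p$, then $\sigma$ has a horizontal and a vertical bridge, and all its bridges have the same parity. If this parity is even, then $\sigma$ has an even row cut and an even column cut, $\sigma_o$ is peelable, and $\sigma_e$ is not.*

We call a configuration with more than $p$ particles *even* or *odd* according to the parity of its bridges.

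### 3.2 Strips and rhombi

In the rest of this section $\Lambda$ is a torus. A *forward flip* of a pair $(a,b)$ either raises $b_y$ by $2$ at a local minimum of $b$, or lowers $a_y$ by $2$ at a local maximum of $a$. It increases $w_y$ by one. Its inverse is a *backward flip*. A strip is *wide* if $1\le w_y\le M-1$ for all $y$.

**Lemma 3.4 (Strips).** *(i) A flip between two admissible pairs is a slide along a row.*

*(ii) If a flip of an admissible pair produces $w_y=-1$, then the strip has a free site whose filling gives an even configuration. The same holds with $M+1$ and "odd".*

*(iii) Every strip is peelable.*

*(iv) A wide strip is jammed, and its slides are exactly its flips.*

**Lemma 3.5.** *Every $\eta\in\mathcal P$ is a strip, or has a row cut and a column cut of the same parity.*

**Lemma 3.6 (Critical rhombi).** *(i) A configuration whose vacant even sites are the projection of a set spanning a critical rhombus is peelable. Members of $\mathcal P_e$ have no free odd site.*

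*(ii) If $\eta\in\mathcal P$ has an even row cut and an even column cut, then $\eta\in\mathcal P_e$.*

*(iii) A member of $\mathcal P_e$ has at most $p/2$ odd particles. If it has exactly $p/2$, it is a strip.*

The *shape* of $(a,b)$ is the pair of step sequences of $a$ and $b$. There are $W^2$ shapes, where $W=\binom L{L/2}$. Let $\|\cdot\|_q$ be the $q$-norm under the uniform law on shapes, and put $\bar w=L^{-1}\sum_yw_y$.

**Lemma 3.7 (Fluctuations).** *There is a function $\rho>0$ of the shape such that*
$$\max_y|w_y-\bar w|\le\rho,\qquad \|\rho\|_{24}\le C\sqrt L,\qquad \|D\|_4\le C,$$
*where $D/L$ is the largest absolute change of $\rho$ under one flip of the given shape.*

## 4 Essential saddles: proof of the main theorems

### 4.1 Preliminaries

Let $\Lambda$ be any grid. By a *cycle* we mean a connected component of $\{\sigma:|\sigma|\ge p\}$ under single-site moves. The next lemma extends [2, Lemma 4.1].

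**Lemma 4.1 (Cycles).** *The configurations $\mathbf e$ and $\mathbf o$ lie in distinct cycles $C_{\mathbf e}$ and $C_{\mathbf o}$, which contain all even and all odd configurations respectively. Every other cycle is a single jammed configuration with $p$ particles. Each member of $C_{\mathbf e}$ is contained in an even configuration. Moreover, $\Phi(\mathbf e,\mathbf o)=-(p-1)$.*

*Proof.* Adding particles preserves bridges, so nested configurations with more than $p$ particles have the same parity. Let $|\eta|=p$ and let $x,y$ be distinct free sites of $\eta$. Then $\eta+x$ and $\eta+y$ either differ by a slide or are both contained in $\eta+x+y$. In both cases they have the same parity, by Lemmas 3.1(i) and 3.3. Two configurations with $p$ particles are never consecutive on a path. Hence no cycle contains both an even and an odd configuration.

By Lemma 3.1(ii), backward slides take an even configuration to a subset of $V_e$, and additions then take it to $\mathbf e$. This path never has fewer than $p$ particles. Odd configurations are joined to $\mathbf o$ in the same way. A configuration with $p$ particles is either jammed, and then forms a cycle by itself, or is one step from an even or odd configuration. This proves the statements about cycles, and also $\Phi\ge-(p-1)$.

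Finally, a peelable configuration with $p$ particles can be slid both to a subset of $V_e$ and to a subset of $V_o$. This gives a path from $\mathbf e$ to $\mathbf o$ with at least $p-1$ particles throughout. ∎

Let $|\sigma|=p-1$. If $x,y\in F(\sigma)$ are not adjacent, then $\sigma+x$ and $\sigma+y$ lie in the same cycle. So all even free sites lead to one cycle $\sigma^-$, and all odd free sites lead to one cycle $\sigma^+$. If (b) fails, all free sites lead to the same cycle.

Call $\sigma$ a *link* if it satisfies (a) and (b). Let $\mathcal N$ be the multigraph whose vertices are the cycles, with an edge between $\sigma^-$ and $\sigma^+$ for each link $\sigma$.

**Lemma 4.2.** *The essential saddles are the links that lie on a self-avoiding path from $C_{\mathbf e}$ to $C_{\mathbf o}$ in $\mathcal N$.*

*Proof.* On an optimal path $\omega$, each configuration with $p-1$ particles is preceded and followed by one with $p$ particles. So $\omega$ changes cycle only through links, and $S(\omega)$ contains the edge set of a self-avoiding path from $C_{\mathbf e}$ to $C_{\mathbf o}$. Conversely, since cycles are connected, each such edge set equals $S(\omega')$ for some optimal path $\omega'$.

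Suppose $\omega$ shows that $\sigma$ is essential. Then a self-avoiding path inside $S(\omega)$ must use $\sigma$. Conversely, suppose $\sigma$ lies on a self-avoiding path. Its other edges do not connect $C_{\mathbf e}$ to $C_{\mathbf o}$, so the corresponding optimal path shows that $\sigma$ is essential. ∎

We also need the following observation:
$$\text{if $\eta$ is jammed, $|\eta|=p$ and $x\in\eta$ is exposed, then $\eta-x$ is a link.}\tag{4.1}$$
Indeed, $F(\eta-x)$ consists of $x$ and a nonempty set of neighbors of $x$.

### 4.2 Proof of Theorem 2.1

**Every essential saddle satisfies (a)–(c).** Let $\sigma^1,\dots,\sigma^n$ be the links of a self-avoiding path from $C_{\mathbf e}$ to $C_{\mathbf o}$. Its inner vertices are jammed configurations $\eta^i\supset\sigma^i\cup\sigma^{i+1}$.

The link $\sigma^1$ is contained in an even configuration, so its odd part is peelable. If the odd part of $\sigma^i$ is peelable, then so is that of $\eta^i$ by Lemma 3.1(i), and hence so is that of $\sigma^{i+1}$. Thus all the odd parts are peelable. The same argument started from $C_{\mathbf o}$ applies to the even parts. Lemma 4.2 gives the claim.

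**Every configuration satisfying (a)–(c) is essential.** Let $\sigma$ be a peelable link. If it has two odd free sites $v,v'$, then $\sigma+v+v'$ has $p+1$ particles and a peelable even part. It is therefore odd, and $\sigma^+=C_{\mathbf o}$.

Otherwise $\sigma$ has one odd free site $v$, and $\eta=\sigma+v$ is jammed and peelable. Since $\eta$ is jammed and $p<|V_o|$, the set $\eta_e$ is nonempty, so it contains an exposed particle $u$. By (4.1), $\sigma'=\eta-u$ is a peelable link, and $(\sigma')^-=\{\eta\}=\sigma^+$.

The link $\sigma'$ has one more odd particle than $\sigma$, so repeating this step leads to $C_{\mathbf o}$. Symmetrically, we can go from $\sigma^-$ back to $C_{\mathbf e}$. The jammed configurations on the resulting walk have strictly increasing numbers of odd particles. Hence the walk is self-avoiding, and $\sigma$ is essential by Lemma 4.2.

Finally, let $u$ be an even and $v$ an odd free site of $\sigma$. Slide $\sigma+u$ backward to a subset of $V_e$ and fill it up to $\mathbf e$. Slide $\sigma+v$ forward to a subset of $V_o$ and fill it up to $\mathbf o$. Read from $\mathbf e$, this is a non-backtracking optimal path through $\sigma$. ∎

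### 4.3 Proof of Theorem 2.2

Lemmas 3.4(iii) and 3.6(i) give $\mathcal P_e\cup\mathcal P_{\rm st}\cup\mathcal P_o\subseteq\mathcal P$. Lemmas 3.5 and 3.6(ii) give the reverse inclusion. The statement about $p/2$ odd particles follows from Lemma 3.6(iii).

By Lemma 3.1(i), a link is peelable if and only if it is contained in a member of $\mathcal P$. Together with Theorem 2.1, this gives the first description of the essential saddles.

By (4.1), removing an exposed particle from a jammed member of $\mathcal P$ gives an essential saddle. Conversely, let $\sigma$ be an essential saddle. If $x$ is its only free site of some parity, then $\sigma+x$ is a jammed member of $\mathcal P$ in which $x$ is exposed.

It remains to exclude, for $L\ge6$, that $\sigma$ has two even free sites $u,u'$ and two odd free sites $v,v'$. In that case $\eta=\sigma+u+u'$ is even and $\eta'=\sigma+v+v'$ is odd. Where a horizontal bridge of $\eta$ crosses a vertical bridge of $\eta'$, the set $\eta\cup\eta'$ contains three consecutive sites of a row or column. Particles of $\sigma$ have no neighbor in $\eta\cup\eta'$, so these three sites lie on the $4$-cycle $uvu'v'$. This is impossible for $K\ge L\ge6$, since every $4$-cycle is then a unit square. ∎

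### 4.4 Proof of Corollary 2.3

Call a finite set $A$ of cells a *piece* if its set of corners $B$ spans a rhombus of size $|B|-|A|$. The dimensions of the piece are those of this rhombus. Every convex polyomino, meaning one whose rows and columns of cells are intervals, is a piece. Indeed, its corners span their bounding rhombus by (R1) in Section 6.2, and Euler's formula shows that $|B|-|A|$ is one plus half its perimeter.

If the rhombus of a piece is critical, occupy the projection of $A$ and all even sites outside the projection of $B$. This gives a member of $\mathcal P_e$ with no free even site. It is jammed by Lemma 3.6(i).

(i) Take a rectangle of $(L/2-2)\times(L/2)$ cells and attach one more cell $v$ to a long side. This is a convex polyomino with a critical rhombus, and $v$ is exposed. Removing the particle at $v$ therefore gives an essential saddle. Each row and each column of the torus contains at most $L/2-2$ of its odd particles.

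On the other hand, every configuration in $\mathcal C^*(\mathbf e,\mathbf o)$ has a row or column with at least $L/2-1$ odd particles. For $\mathcal C_{sb}$, $\mathcal C_{mb}$ and $\mathcal C_{ib}$ this is part of the definition. The members of $\mathcal C_{ir}$, $\mathcal C_{gr}$ and $\mathcal C_{cr}$ contain a square of $(L/2-1)^2$ occupied cells, whose diagonals lie in a row and in a column.

(ii) Two pieces of dimensions $m\times n$ and $m'\times n'$ can be *joined*. If $[i,j]$ is the corner of the first rhombus with the largest indices, place the corner of the second with the smallest indices at $[i+1,j]$. By (R1), the union is a piece of dimensions $(m+m')\times(n+n'-1)$.

Delest and Viennot [7] proved that there are $(2t+11)4^t-4(2t+1)\binom{2t}{t}$ convex polyominoes of perimeter $2t+8$, up to translation. So we can fix $h=t+5$ for which their number $d$ exceeds $4^h$. Their rhombi have size $h$.

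Write $L=2kh+r$ with $4\le r\le2h+2$. Joining $k$ of these polyominoes gives $d^k$ distinct pieces. At least $d^k/L$ of them have the same dimensions $m\times n$, where $m+n-1=kh$. Join one of these to the mirror image, under $i\leftrightarrow j$, of another. Then join a full rectangle of cells whose rhombus is $(r/2)\times(r/2+1)$. The result has dimensions $(L/2+1)\times(L/2)$.

We obtain at least $d^{2k}/L^2$ jammed members of $\mathcal P$. Each of them is the cycle $\sigma^-$ of some essential saddle $\sigma$, which proves the lower bound. For the last claim, there are at most $2(L/2)^2W^2$ strips, each with $p\le L^2/2$ particles. ∎

## 5 Tunneling time: proof of Theorem 2.4

### 5.1 Reduction to a network

We use two standard identities for finite reversible chains [6, Chapter 7], with hitting times counted from time $0$:
$$\mathbb E_{\mathbf e}[\tau_{\mathbf o}]=\frac{\sum_\sigma\mu_\beta(\sigma)\,\mathbb P_\sigma(\tau_{\mathbf e}<\tau_{\mathbf o})}{\operatorname{cap}_\beta},$$
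$$\operatorname{cap}_\beta=\min_{f(\mathbf e)=0,\ f(\mathbf o)=1}\ \sum_{\{\sigma,\sigma'\}}\mu_\beta(\sigma)P_\beta(\sigma,\sigma')\big(f(\sigma)-f(\sigma')\big)^2.$$
On the torus, $\mathbf e$ and $\mathbf o$ are the only ground states. So the numerator in the first identity is $(1+o(1))\mu_\beta(\mathbf e)$.

Divide the capacity by $\mu_\beta(\mathbf e)e^{-\beta(L+1)}/(KL)$. The edge $\{\sigma,\sigma+x\}$ then has weight $e^{\beta(|\sigma|-p+1)}$. As $\beta\to\infty$, the minimum converges to the minimum of
$$\sum_{|\sigma|=p-1}\ \sum_{x\in F(\sigma)}\big(f(\sigma+x)-f(\sigma)\big)^2$$
over functions that are constant on cycles and have the same boundary values. For the upper bound, use the limiting minimizer as a test function. For the lower bound, take a convergent subsequence of the $[0,1]$-valued minimizers.

Now optimize over $f(\sigma)$ for each $\sigma$ with $p-1$ particles. If $\sigma$ is not a link, it contributes $0$. A link with $k$ even and $l$ odd free sites contributes $\frac{kl}{k+l}(f(\sigma^+)-f(\sigma^-))^2$, and $kl$ forward slides pass through it. So the limit is an effective conductance in $\mathcal N$.

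Edges on no self-avoiding path between the two terminals carry no current, so only essential saddles matter. Therefore $\kappa_{K,L}=KL/\mathfrak c$, where
$$\mathfrak c=\min_f\mathcal E(f),\qquad\mathcal E(f)=\sum_{\eta\to\eta'}\frac{(f(\eta')-f(\eta))^2}{|F(\eta\cap\eta')|}.$$
The sum is over forward slides within $\mathcal P$ that pass through a link. The minimum is over $f:\mathcal P\to\mathbb R$ equal to $0$ on $\mathcal P\cap C_{\mathbf e}$ and to $1$ on $\mathcal P\cap C_{\mathbf o}$. Such an $f$ does not change along any other slide.

The denominators lie between $2$ and $8$. They equal $2$ when $\eta$ and $\eta'$ are both jammed.

Let $U$ be the number of pairs consisting of a shape and a forward flip of it. Exactly $\binom{L-2}{L/2-1}$ step sequences have a local minimum in a given row, and equally many have a local maximum there. Hence
$$U=2WL\binom{L-2}{L/2-1}=\frac{W^2L^2}{2(L-1)}.$$
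Put $\mathfrak c_0=\nu U/(2L^2)=\nu W^2/(4(L-1))$. Since $1+\delta_{K,L}=\mathfrak c_0/\mathfrak c$, it suffices to prove
$$\frac{\mathfrak c_0}{\mathfrak c}\le1+\frac{12-c\sqrt L}{K}\qquad\text{and}\qquad\frac{\mathfrak c}{\mathfrak c_0}\le1+\frac{C\sqrt L}{K}.\tag{5.1}$$
The formula for $\kappa_{L,L}$ then follows from Stirling's formula.

### 5.2 Lower bound on the conductance

Let $\mathcal Z$ be the set of all pairs of interfaces, admissible or not, up to common shifts by multiples of $K$. The *level* of a pair is $\sum_yw_y$.

An interface has as many local maxima as local minima, so every pair has as many forward flips as backward flips. Consequently, the number $J$ of forward flips out of a level is the same for all levels. Any $L$ consecutive levels contain exactly $K/2$ pairs of each shape. Hence $J=KU/(2L)$.

Let $f$ satisfy the boundary conditions. Extend it from the vertical strips to $\mathcal Z$ by setting $f=0$ if $\min w<0$ and $f=1$ if $\max w>M$. These two cases are disjoint, because $\max w-\min w\le L/2\le M+1$. By Lemma 3.4(ii), $f$ changes only along flips between two admissible pairs.

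The function $f-\mathbf 1\{\text{level}>0\}$ has finite support. Since forward and backward flips balance at each pair, its increments over all forward flips sum to zero. So the increments of $f$ sum to $J$.

Let $\Sigma$ be the sum of $|F(\eta\cap\eta')|$ over the forward flips between admissible pairs that pass through a link. By the Cauchy–Schwarz inequality, these flips contribute at least $J^2/\Sigma$ to $\mathcal E(f)$. If $K=L$, the flips of horizontal strips are different slides and satisfy the same bound. Thus $\mathfrak c\ge\nu J^2/\Sigma$.

To bound $\Sigma$, fix a shape, a forward flip and one of the $K/2$ values of $a_0$ modulo $K$. This determines $w$ up to an additive integer. The integers for which both ends of the flip are admissible are consecutive, and there are at most $K/2-|w_{L/2}-w_0|$ of them. Except at the two extreme values, both ends are wide and hence jammed. Let $\theta$ be the average of $|w_{L/2}-w_0|$ over the $U$ choices of shape and flip. Then
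$$\Sigma\le\frac K2\,U\,(K-2\theta+12),\qquad\text{so}\qquad\frac{\mathfrak c_0}{\mathfrak c}\le1+\frac{12-2\theta}{K}.$$

Given the flip and the steps of the flipped interface, the steps of the other interface are uniformly distributed. Its displacement $X$ between rows $0$ and $L/2$ is symmetric, so $2\theta\ge\mathbb E|X|$. We have $\mathbb EX^2=L^2/(4(L-1))$, and $\mathbb EX^4\le CL^2$ by (6.1) below. Hölder's inequality gives $\mathbb E|X|\ge c\sqrt L$. This proves the first bound in (5.1).

### 5.3 Upper bound on the conductance

For $0<r\le M/4$, define $\psi_r:[0,M]\to[0,M]$ by
$$\psi_r(t)=\min\{t,\ 2(t-r)^+\}\quad\text{for }t\le M/2,\qquad\psi_r(M-t)=M-\psi_r(t).$$
It vanishes on $[0,r]$, equals $t$ on $[2r,M-2r]$, and is $2$-Lipschitz in each of $t$ and $r$.

Call a configuration *bad* if it is a strip, in either direction, whose shape has $\rho>M/4$. Define $f:\mathcal P\to[0,1]$ as follows.

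- On a wide strip, $f=\psi_\rho(\bar w)/M$, unless the strip is bad, in which case $f=0$.
- On $C_{\mathbf e}$ put $f=0$, and on $C_{\mathbf o}$ put $f=1$.
- On every other $\eta\in\mathcal P$, put $f=\mathbf 1\{|\eta_o|>p/2\}$.

By Lemma 3.4(iv), wide strips lie outside $C_{\mathbf e}\cup C_{\mathbf o}$. Moreover, wide vertical strips slide only along rows and wide horizontal strips only along columns. So no configuration is of both kinds, and no slide joins the two kinds. In particular, $f$ is well defined.

Lemmas 4.1, 3.3 and 3.6 show that $\mathcal P\cap C_{\mathbf e}\subseteq\mathcal P_e$, whose members have at most $p/2$ odd particles. Hence, outside the wide strips, $f=0$ whenever $|\eta_o|<p/2$ and $f=1$ whenever $|\eta_o|>p/2$.

**Slides with a bad endpoint.** By Lemma 3.7, the fraction of shapes with $\rho>M/4$ is at most $C(\sqrt L/K)^{24}\le CK^{-12}$. Each shape gives at most $K^2$ strips, and each strip has at most $KL$ slides. So these slides contribute at most $CW^2K^{-8}\le C\mathfrak c_0/K$ to $\mathcal E(f)$.

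**The other slides.** Consider a slide with no bad endpoint along which $f$ changes. Suppose neither endpoint is a wide strip. Then one of them has exactly $p/2$ odd particles, and it is a strip by Theorem 2.2. It has $\bar w=M/2$ and some $w_y\in\{0,M\}$, so it is bad, a contradiction.

So one endpoint is a wide strip, and the slide is a flip. The formula $f=\psi_\rho(\bar w)/M$ holds at the other endpoint as well, even if it is not wide. Indeed, if $\min w=0$ then $\bar w\le\rho\le M/4$ and both sides vanish. The case $\max w=M$ is symmetric.

Fix a direction, a shape, a forward flip and $a_0$. Let $\rho,\rho'\le M/4$ be the values before and after the flip, and put $r=\max\{\rho,\rho'\}\le\rho+D$. The mean $\bar w$ ranges over a coset of $\mathbb Z$ in $[0,M]$, and the flip increases it by $1/L$.

If $2r\le\bar w\le M-2r-1/L$, the increment of $f$ is $1/(ML)$. There are at most $4r+3$ other values of $\bar w$, and for these the increment is at most $2(1+D)/(ML)$ in absolute value. So the squared increments sum to at most
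$$\frac{M+1+4(4\rho+4D+3)(1+D)^2}{M^2L^2}.$$

A shape has at most $L$ forward flips, and $U\ge LW^2/2$. So the average of a nonnegative function of the shape over the $U$ choices is at most twice its uniform average. By Lemma 3.7 and Hölder's inequality, the average of $(4\rho+4D+3)(1+D)^2$ is at most $C\sqrt L$. Since $M+1=K/2$ and $M\ge K/4$, we conclude that
$$\mathcal E(f)\le\frac\nu2\cdot\frac K2\cdot U\cdot\frac{M+C\sqrt L}{M^2L^2}+\frac{C\mathfrak c_0}{K}\le\mathfrak c_0\Big(1+\frac{C\sqrt L}{K}\Big).$$
This is the second bound in (5.1). ∎

## 6 Proof of auxiliary results

### 6.1 Results on slides, cuts and bridges

*Proof of Lemma 3.1.* (i) A free neighbor of $x$ is a witness of every subset of $\sigma+x$ that contains $x$.

(ii) If $\eta_e\neq\emptyset$, take a witness $v$ of $\eta_e$ and slide its only occupied neighbor to $v$. The even part shrinks and stays peelable, so we can repeat. ∎

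*Proof of Lemma 3.2.* Consider a row cut, and let $\emptyset\ne T\subseteq\sigma_o$. Move away from the cut, say upwards, until the first row $y$ that meets $T$. Take $(x,y)\in T$. Row $y-1$ misses $T$, and so does row $y-2$ if it exists. Hence $(x,y-1)$ is a witness of $T$. ∎

*Proof of Lemma 3.3.* (i) For $L\ge2$ we have $\lceil(K-1)L/2\rceil<\lfloor KL/2\rfloor$. Together with the symmetric bound, this gives the inequality.

Leave empty two adjacent columns if $s_1=2$, or one boundary column if $s_1=1$. Occupy the larger parity class of the remaining sites. This configuration has $\lceil(K-s_1)L/2\rceil$ particles, and it is peelable by Lemma 3.2. The same construction works with rows.

(ii) The quotas of the horizontal blocks add up to $\lceil(K-s_1)L/2\rceil\le p$, so $\sigma$ has a horizontal bridge. Likewise it has a vertical bridge.

Every empty site of a bridge has at least two occupied neighbors in that bridge. For a block consisting of a single open row, this holds because the quota is exceeded only if $K$ is odd and both ends are occupied.

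Let $\sigma'$ equal $\sigma$ or differ from it by a slide. Then $\sigma\cup\sigma'$ contains at most one edge. Suppose a horizontal bridge of $\sigma$ and a vertical bridge of $\sigma'$ have opposite parities. A site common to the two blocks is then occupied in one configuration and has two occupied neighbors in the other, a contradiction. So all bridges of $\sigma$ have the same parity, and slides preserve it.

Suppose this parity is even. An even horizontal bridge is itself an even row cut when the rows are open. When the rows are periodic, it forms one together with an adjacent row. The same holds for columns, and $\sigma_o$ is peelable by Lemma 3.2. If $\sigma_e$ were peelable, slides would take $\sigma$ to a subset of $V_o$, which has no even bridge. ∎

### 6.2 Results on strips and rhombi

*Proof of Lemma 3.4.* (i) Raising $b_y$ by $2$ moves the particle at $b_y+2$ to $b_y+1$. Flips of $a$ are symmetric.

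(ii) Say the flip lowers $b_y$, and $w_y=0$. Then $b_{y\pm1}=b_y-1$ and $a_{y\pm1}\ge a_y-1$, so $w_{y\pm1}=0$. Rows $y-1$, $y$ and $y+1$ therefore contain no odd particle. The site $(a_y,y)$ is free, and filling it makes row $y$ an even bridge. The other cases are symmetric.

(iii) A backward flip always exists, and it decreases $\sum_yw_y$. Apply backward flips until the next one would leave the admissible pairs. By the proof of (ii), the strip reached has an even row cut. Lemmas 3.2 and 3.1(i) show that the odd part of the original strip is peelable. The even part is symmetric.

(iv) In row $y$ of a wide vertical strip, every empty site has an occupied horizontal neighbor, so the strip is jammed. A slide can only fill a site with exactly one occupied neighbor. In row $y$ the only candidates are at $a_y-1$, $a_y$, $b_y$ and $b_y+1$.

The site $(b_y,y\pm1)$ is occupied exactly when $b_{y\pm1}=b_y+1$. The site $(b_y+1,y\pm1)$ is occupied exactly when $b_{y\pm1}=b_y-1$. So a particle can slide to $b_y$ exactly at a local maximum of $b$, and to $b_y+1$ exactly at a local minimum. These slides are the flips of $b$. The same argument applies to $a$. ∎

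*Proof of Lemma 3.5.* Assume $\eta$ does not have a row cut and a column cut of the same parity. If it has no column cut, then it has no vertical bridge, so $ML\le K(L/2-1)$. This forces $K=L$, and we may exchange the coordinates. Up to this symmetry and the exchange of parities, one of the following holds.

1. There is no row cut.
2. There is an odd column cut, and there is no odd row cut.

In both cases no row is a bridge, so every row has exactly $M$ particles. The cyclic distances between consecutive particles of a row are at least $2$ and sum to $2M+2$. So they all equal $2$, except for two equal to $3$ or one equal to $4$. Hence each row has the form (2.1).

Let two adjacent rows have parameters $(a,b,w)$ and $(a',b',w')$, with $w\ge w'$. We claim that $|a'-a|=|b'-b|=1$ after shifting $(a',b')$ by a multiple of $K$.

If $w=w'\in\{0,M\}$, the two rows form a cut. We are then in case 2 with $w=0$. Each of the two rows has a single vacant even site, and both sites lie in the odd column cut. The claim follows.

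Otherwise $w\ge1$ and $w'\le M-1$. The odd particles at $a+1,\dots,b-1$ must face vacant even sites of the second row. These are at $a',a'+2,\dots,b'$, and they are not all the even sites of that row. So after a shift we have $a'\le a+1$ and $b'\ge b-1$. Together with $b'-a'\le b-a$ and parity, this gives the claim.

Going once around the torus, we obtain paths with unit steps such that $(a_L,b_L)=(a_0,b_0)+(tK,tK)$ for some integer $t$. If $t=0$, then $\eta$ is a strip. If $t\ne0$, then $K=L$ and all the steps are equal, so $\eta$ is a union of full diagonals. Every site has zero or two neighbors on a full diagonal, which contradicts peelability. ∎

For Lemma 3.6 we need some facts about closures. Two even sites *touch* if they are equal or differ by $(\pm1,\pm1)$, and connectedness refers to this relation. Let $\operatorname{pr}:\mathbb Z^2\to V$ be the projection. The closure of a set is obtained by repeatedly adding the fourth corner of a cell when the other three are present.

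**(R1)** *A finite connected set spans the smallest rhombus containing it.* Rhombi are closed, so the closure $Q$ lies in that rhombus. It is also connected. Let $R$ be a maximal rhombus inside $Q$. If $Q\neq R$, some site of $Q\setminus R$ touches a side of $R$. Closedness then adds the whole line of sites along that side, contradicting maximality.

**(R2)** *Two touching rhombi span a rhombus whose size is at most the sum of their sizes.* This follows from (R1), since their index ranges overlap in one coordinate, and overlap or abut in the other.

**(R3)** *A union of closed sets, no two of which touch, is closed.* This holds because any three corners of a cell are connected.

**(R4)** *Let $g(B)$ be $|B|$ minus the number of cells with all four corners in $B$. If $B$ spans $R$, then $h(R)\le g(B)$.* Adding a fourth corner does not increase $g$, and $g(R)=mn-(m-1)(n-1)=h(R)$. Note also that $g$ is additive over connected components.

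**(R5)** *The set $\sigma_e$ is peelable if and only if the closure of $\operatorname{pr}^{-1}(V_e\setminus\sigma)$ contains all even sites.* Indeed, $T\subseteq\sigma_e$ has no witness exactly when $\operatorname{pr}^{-1}(V_e\setminus T)$ is closed, and the closure of a periodic set is periodic.

Finally, an $m\times n$ rhombus of size $h$ meets $h$ consecutive rows and $h$ consecutive columns. Its top and bottom sites differ by $(m-n,\,h-1)$. Its rightmost and leftmost sites differ by $(h-1,\,m-n)$.

*Proof of Lemma 3.6.* (i) Let $\sigma$ be the configuration and $R$ the critical rhombus. Let $a_y$ and $b_y$ be the smallest and largest abscissae of $R$ in row $y$. The top and bottom sites of $R$ are offset horizontally by one, so $a$ and $b$ are interfaces. They satisfy $0\le w_y\le L/2-1$. They define a strip $\zeta_R$ whose vacant even sites are $\operatorname{pr}(R)$.

The closure of $\operatorname{pr}^{-1}(V_e\setminus\sigma)$ contains $\operatorname{pr}^{-1}(\operatorname{pr}(R))$. Since $\zeta_R$ is peelable, (R5) shows that $\sigma_e$ is peelable. The top and bottom rows of $R$ are adjacent on the torus, and each has at most one vacant even site. So they form an even row cut, and $\sigma_o$ is peelable too.

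Filling a free odd site of a member of $\mathcal P_e$ would leave its vacant even sites unchanged. It would therefore give a peelable configuration with $p+1$ particles, contradicting Lemma 3.3.

(ii) Cut the torus open between the two rows of the row cut and between the two columns of the column cut. The vacant even sites lift to a set $B\subset\mathbb Z^2$ that contains all four neighbors of each lifted odd particle. Hence
$$g(B)\le|B|-|\eta_o|=KL/2-p=L.$$
By (R1) and (R4), the components $B_1,\dots,B_k$ of $B$ span rhombi $R_1,\dots,R_k$ of total size at most $L$.

In what follows, translates are by vectors of $K\mathbb Z\times L\mathbb Z$. Whenever $R_i$ touches a translate of $R_j$ with $j\ne i$, translate $B_j$ accordingly and merge it with $B_i$. By (R2), the sets still span rhombi of total size at most $L$. Their union still projects onto $V_e\setminus\eta$. Continue until no merger is possible.

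Suppose that no remaining rhombus touches a nontrivial translate of itself. Then the union of all translates of the rhombi is closed by (R3). It is disconnected, so it is not the whole even lattice. This contradicts (R5).

So some $m\times n$ rhombus $R$ touches a nontrivial translate of itself. This requires $h(R)\ge L$. Hence $h(R)=L$, and $R$ is the only rhombus left. The contact must be between its top and bottom sites or, when $K=L$, between its leftmost and rightmost sites. In both cases $m-n\equiv\pm1\pmod K$.

Since $|m-n|\le L-1$, either $R$ is critical, or $K=L$ and $\{m,n\}=\{1,L\}$. In the second case the translates of $R$ form parallel diagonal lines that do not touch. This again contradicts (R3) and (R5). So $R$ is critical and $\eta\in\mathcal P_e$.

(iii) Let $\eta\in\mathcal P_e$ have critical rhombus $R$. Then
$$|\eta_o|=|V_e\setminus\eta|-L\le|R|-L=(L/2-1)L/2\le p/2.$$
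If equality holds, $\eta$ and $\zeta_R$ have the same even part. Their union is then a configuration, and it is peelable by (i). It therefore has at most $p$ particles, so $\eta=\zeta_R$. ∎

### 6.3 The fluctuation bound

*Proof of Lemma 3.7.* Under the uniform law, the displacement $X_n$ of an interface over $n\le L$ steps is a sum of $n$ signs drawn without replacement from a balanced set. Hoeffding's inequality for such samples [9] gives $\mathbb P(|X_n|\ge t)\le2e^{-t^2/(2n)}$. Therefore
$$\|X_n\|_{24}\le C\sqrt n.\tag{6.1}$$

Starting from $\{0,\dots,L-1\}$, split each interval with more than one element into two parts that are as equal as possible. After $j_*=\lceil\log_2L\rceil$ generations, all intervals are singletons. Generation $j$ has at most $2^j$ intervals, and their lengths are within a factor $2$ of $\ell_j=2^{-j}L$.

Let $w_I$ be the average of $w$ over an interval $I$, and let $\hat I$ be the parent of $I$. Let $Y_j$ be the maximum of $|w_I-w_{\hat I}|$ over generation $j$. It depends only on the shape. Define
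$$\rho=\sum_{j=1}^{j_*}\max\{Y_j,t_j\},\qquad t_j=2^{-j/4}\sqrt L.$$
Telescoping gives $|w_y-\bar w|\le\rho$ for every $y$.

The difference $w_I-w_{\hat I}$ is an average of differences $w_y-w_{y'}$ with $y,y'\in\hat I$. By (6.1) and Minkowski's inequality, its $24$-norm is at most $C\sqrt{\ell_j}$. Summing $24$th moments over a generation gives
$$\|Y_j+1\|_{24}\le C\,2^{j/24}\sqrt{\ell_j}.$$
Summing over $j$ yields $\|\rho\|_{24}\le C\sqrt L$.

A flip changes $Y_j$ by at most $\min\{1,2/\ell_j\}$. It leaves the $j$th term of $\rho$ unchanged unless $Y_j+1>t_j$. By Markov's inequality, this event has probability at most $C2^{-5j}$. Hence
$$\|D\|_4\le\sum_j2^{j+1}\,\mathbb P(Y_j+1>t_j)^{1/4}\le C\sum_j2^{-j/4}\le C.$$
∎

## 7 Conclusions and future work

On every rectangular grid, the essential gate is determined by the number of particles, the arrangement of the free sites, and peelability. On the torus this leads to two geometric types of saddle. On the square torus, droplet systems make up almost all of the gate, while strips give the prefactor of the tunneling time.

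For cylinders and open grids, Theorem 2.1 identifies the gate completely, but we have not proved analogues of Theorems 2.2 and 2.4. These would require a classification of the droplets attached to sides and corners. The proof of Theorem 2.1 uses the grid only through Lemma 3.3, so it is natural to ask which other bipartite graphs have the same dichotomy for dense configurations. Our argument does not cover cubic tori in dimension three or more, or the triangular lattice.
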